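# FRW cosmology with varying polynomial deceleration parameter: the least degree for a prescribed sequence of Big Bangs and Big Rips

Claude

*Autonomous unpublished manuscript*

**Abstract:** Linear, quadratic and cubic laws for the deceleration parameter $q(t)$ have been used to build FRW models with two, three and four successive singularities. Here the corresponding problem is solved in every degree. For any alternating sequence of $N$ Big Bang and Big Rip singularities with prescribed power-law exponents, the least degree of a polynomial $q(t)$ that produces it is exactly $N-1+\iota$. The index $\iota$ is read off from the partial sums of the exponents, and its largest value is $N-1$. In particular, $K$ cycles from a radiation Big Bang to a Big Rip with a fixed equation of state $-5/3\le\omega<-1$ need degree exactly $4K-2$. The least number of harmonics in an exactly periodic law is also found. The energy conditions and the $Om(z)$ diagnostic are then derived for the whole class.

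## 1. Introduction

The supernova observations of Riess et al. (1998) [1] and Perlmutter et al. (1999) [2] showed that the cosmic expansion is accelerating. Copeland et al. (2006) [3] review the proposed explanations, which use dark energy or modified gravity. Caldwell et al. (2003) [4] pointed out that phantom energy can end the expansion at a finite time in a Big Rip. Since the source of the acceleration is unknown, one may also prescribe the deceleration parameter and deduce the matter content from the field equations.

Berman (1983) [5] treated constant $q$. Akarsu and Dereli (2012) [6] took $q$ linear in cosmic time and obtained a Universe running from a Big Bang to a Big Rip. Bakry and Shafeek (2019) [7] and Tiwari and Sofuoğlu (2020) [8] studied quadratic laws. Kumrah et al. (2022) [9] introduced a one-parameter cubic law with singularities at $t=0,n,2n,3n$, which they interpreted as a cyclic history. Shen and Zhao (2014) [10] and Sahoo et al. (2022) [11] used a periodic law with one harmonic. Fernández-Jambrina and Lazkoz [12] classified individual singularities by the local behaviour of $q$. The laws in these models are chosen in advance, which leaves open which sequences of singularities a law of given degree can produce.

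We answer this question for all sequences of power-law singularities, using the geometry of the differential $dt/P(t)$, where $P=1/H$. The correspondence between such differentials and weighted plane trees is known. It is due to Douady, Estrada and Sentenac (2005) [13], and was extended by Branner and Dias [14] and, for real coefficients, by Godin and Rousseau (2024) [15]. Pakovich and Zvonkin [16] and Gendron and Tahar [17] developed it for integer and real residues. Those works classify or count differentials with a given number of poles. In our problem only the residues at certain consecutive real poles are given, and the number of other poles must be minimized. To our knowledge the resulting degree formulas are new. The parts of the correspondence that we need are proved below.

Section 2 gives the field equations, and section 3 states and proves the degree formulas. Section 4 applies them to cubic, repeating and periodic models. The energy conditions and $Om(z)$ are treated in sections 5 and 6, and section 7 concludes.

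## 2. The field equations

We take the FRW metric

$$ds^2=dt^2-a^2(t)\Big[\frac{dr^2}{1-kr^2}+r^2(d\theta^2+\sin^2\theta\,d\phi^2)\Big],\qquad k=0,\pm1,\tag{1}$$

with a comoving perfect fluid and $8\pi G=1$. Put $H=\dot a/a$ and $P=1/H$. Then

$$q=-\frac{a\ddot a}{\dot a^2}=P'-1,\qquad a=\exp\int\frac{dt}{P},\tag{2}$$

and Einstein's equations give

$$\rho=\frac{3}{P^2}+\frac{3k}{a^2},\qquad p=\frac{2P'-3}{P^2}-\frac{k}{a^2}.\tag{3}$$

The equation of state parameter is $\omega=p/\rho$. Each interval between consecutive real zeros of $P$ carries a solution, which we call an *epoch*.

## 3. Time dependent deceleration parameter of arbitrary degree

### 3.1 The law and its singularities

Let $q$ be a polynomial of degree $d$, so that $P$ has degree $d+1$. At a simple real zero $t_j$ of $P$,

$$a\sim\text{const}\,|t-t_j|^{\alpha_j},\qquad \alpha_j=\frac1{P'(t_j)}=\frac1{1+q(t_j)}.\tag{4}$$

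A positive exponent means a Big Bang for the epoch after $t_j$, and a crunch for the epoch before it. A negative exponent means a Big Rip for the epoch before $t_j$, and its time reverse for the epoch after it. Consecutive exponents have opposite signs.

Fix nonzero real numbers $\alpha=(\alpha_1,\dots,\alpha_N)$ of alternating sign, with $N\ge2$. A law *realizes* $\alpha$ if $P$ has zeros $t_1<\dots<t_N$ satisfying (4) and no other zero in $[t_1,t_N]$. The times $t_j$ are free. Let $d(\alpha)$ be the least degree of a polynomial $q$ realizing $\alpha$.

Put $S_0=0$ and $S_j=\alpha_1+\dots+\alpha_j$. Let $I_j$ be the open interval between $S_{j-1}$ and $S_j$. A *staircase* is a list of levels $y_0,\dots,y_{N+1}$ with

$$y_0=S_0,\qquad y_j\in I_j\quad(1\le j\le N),\qquad y_{N+1}=S_N,\tag{5}$$

where the values $y_1=S_0$ and $y_N=S_N$ are also allowed. It *jumps* at $j$ if $y_j\ne y_{j+1}$. An end jump ($j=0$ or $N$) costs 1, and an interior jump costs 2. These are the weights of the index in classical moment theory [18]. Define $\iota(\alpha)$ to be the least total cost of a staircase.

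**Theorem 1.**

(i) Every $\alpha$ is realized by a polynomial law, and

$$d(\alpha)=N-1+\iota(\alpha).\tag{6}$$

(ii) One has $d(\alpha)\le2N-2$, and this bound is attained for every $N$.

(iii) One has $d(\alpha)=N-1$ exactly when $S_N=0$ and $S_j\alpha_j>0$ for $1\le j<N$. The law of this degree is then unique up to the origin and unit of time.

Part (iii), in which $P$ has no further zeros, can also be extracted from [13, 15].

The index is easy to compute. Decide at each end whether to allow an end jump. If not, replace $I_1$ by $\{S_0\}$, or $I_N$ by $\{S_N\}$. Scan the sets from the left, and begin a new level only when their running intersection becomes empty. Each block is then as long as possible, so by induction no staircase with these end choices has fewer interior jumps. The best of the four choices gives $\iota$.

### 3.2 Lower bound on the degree

Let $P$ realize $\alpha$, and regard it as a function of a complex variable $z$. Nothing is assumed about its other zeros, which may be multiple. We first draw a curve from each $t_j$ to infinity.

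Near $t_j$ use the coordinate

$$\xi=(z-t_j)\exp\int_{t_j}^z\Big(\frac1{\alpha_jP(u)}-\frac1{u-t_j}\Big)du,\qquad\text{so that}\quad\frac{dz}{P}=\alpha_j\frac{d\xi}{\xi}.\tag{7}$$

Its inverse $z=\psi(\xi)$ has real Taylor coefficients and $\psi'(0)=1$. Throughout the disc of convergence $|\xi|<r$ it satisfies

$$\xi\,\psi'(\xi)=\alpha_jP(\psi(\xi)).\tag{8}$$

Thus $s\mapsto\psi(e^s\xi)$ solves $dz/ds=\alpha_jP(z)$ for real $s\le0$.

If $\psi(\xi_1)=\psi(\xi_2)$, uniqueness of solutions gives $\psi(e^s\xi_1)=\psi(e^s\xi_2)$ for all $s<0$. Since $\psi$ is injective near 0, it follows that $\xi_1=\xi_2$. An injective entire function is affine, and (8) would then make $P$ affine. Hence $r<\infty$, and $\psi$ has a singular point $re^{i\theta_j}$. By symmetry we may take $0\le\theta_j\le\pi$.

Let $\Gamma_j$ be the image of the radius leading to this point. It tends to infinity. Otherwise $\psi$ would be bounded along a sequence approaching the singular point. Equation (8) would have holomorphic solutions in discs of a fixed radius about the points of this sequence, and these would continue $\psi$ across the singular point.

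Each $\Gamma_j$ is an orbit of $dz/ds=P(z)$ whose two ends are $t_j$ and $\infty$. These curves are therefore disjoint, and they meet no other zero of $P$. The real axis is invariant, so $\Gamma_j$ lies in the upper half-plane when $0<\theta_j<\pi$. Real orbits between two zeros are bounded, so $\theta_j=\pi$ is possible only for $j=1$, and $\theta_j=0$ only for $j=N$. Consequently

$$y_j=S_j-\frac{\alpha_j\theta_j}{\pi}\qquad(1\le j\le N),\tag{9}$$

together with $y_0=S_0$ and $y_{N+1}=S_N$, is a staircase.

For $1\le j<N$, let $D_j$ be the region in the upper half-plane bounded by $\Gamma_j$, $[t_j,t_{j+1}]$ and $\Gamma_{j+1}$. Integrate $dz/P$ around its boundary, avoiding $t_j$ and $t_{j+1}$ by small arcs $|\xi|=\text{const}$. The form is holomorphic at infinity because $\deg P\ge2$. It is real along the two curves and along the segment. The two arcs contribute $-i\alpha_j\theta_j$ and $-i\alpha_{j+1}(\pi-\theta_{j+1})$. Taking imaginary parts in the residue theorem and using (9), we get

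$$y_j-y_{j+1}=2\operatorname{Re}\sum_{D_j}\operatorname{Res}\frac{dz}{P}.\tag{10}$$

An interior jump at $j$ thus forces a zero of $P$ in $D_j$ and another in its mirror image.

If $\theta_1<\pi$, let $D_0$ be the region to the left of $\Gamma_1$ and its mirror image. If $\theta_N>0$, define $D_N$ likewise to the right of $\Gamma_N$. The small arcs now contribute $-2i\alpha_1(\pi-\theta_1)$ and $-2i\alpha_N\theta_N$, so

$$y_0-y_1=\operatorname{Re}\sum_{D_0}\operatorname{Res}\frac{dz}P,\qquad y_N-y_{N+1}=\operatorname{Re}\sum_{D_N}\operatorname{Res}\frac{dz}P.\tag{11}$$

Each end jump forces at least one more zero. All these regions are disjoint, and none contains a $t_j$. Therefore

$$\deg P\ge N+\iota(\alpha).\tag{12}$$

### 3.3 Construction of a law of least degree

We use the following form of the standard gluing construction [13, 15–17].

**Lemma.** Let $G$ be a finite connected graph drawn on a sphere, with at least one edge. Give its edges positive weights and its vertices signs $\varepsilon_v=\pm1$, opposite at the ends of each edge. Let $W_v$ be the total weight of the edges at $v$. Suppose that reflection in the equator preserves all these data. Then the sphere has a complex structure and a meromorphic form $\Omega$ with these properties.

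(a) The poles of $\Omega$ are the vertices. They are simple, with residues $\varepsilon_vW_v$.

(b) Each face whose boundary walk has length $2e$ contains a marked point where $\Omega$ vanishes to order $e-1$. There are no other zeros.

(c) The reflection is anticonformal and takes $\Omega$ to its complex conjugate.

*Proof.* Draw the dual graph symmetrically, with the marked points as its vertices. It cuts the sphere into discs, one around each vertex $v$ of $G$. Give each dual edge a length equal to $2\pi$ times the weight of the edge it crosses. Identify the disc around $v$, punctured at $v$, with the half-cylinder

$$\{\zeta:\ \varepsilon_v\operatorname{Re}\zeta\le0\}\,/\,2\pi iW_v\mathbb Z.$$

Choose these identifications to preserve orientation and boundary length, and to respect the reflection.

Neighbouring discs lie on opposite sides of $\operatorname{Re}\zeta=0$, so they are joined by translations. Hence $\Omega=d\zeta$ is well defined. At $v$, the coordinate $\exp(\zeta/\varepsilon_vW_v)$ gives (a). At a marked point, $2e$ corners of angle $\pi$ meet. There is then a local coordinate $u$ with $\zeta=\text{const}+u^e$, which gives (b). The reflection acts by $\zeta\mapsto\bar\zeta+\text{const}$, which gives (c). ∎

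Take a staircase of cost $C$, and put

$$l_j=|y_j-S_{j-1}|,\qquad r_j=|S_j-y_j|.$$

Then $l_j+r_j=|\alpha_j|$, with $r_j>0$ for $j<N$ and $l_j>0$ for $j>1$. The intervals $I_j$ and $I_{j+1}$ lie on the same side of $S_j$, so $|r_j-l_{j+1}|=|y_j-y_{j+1}|$. Build a symmetric tree as follows.

1. Place $v_1,\dots,v_N$ in order on the equator. Join $v_j$ to $v_{j+1}$ along the equator by an edge of weight $\min(r_j,l_{j+1})$.
2. For each interior jump at $j$, attach two leaves that are mirror images, by edges of weight $|r_j-l_{j+1}|/2$. Attach them to $v_j$ if $r_j>l_{j+1}$, and to $v_{j+1}$ otherwise.
3. If $l_1>0$, attach a leaf on the equator to the left of $v_1$, with weight $l_1$. If $r_N>0$, attach one to the right of $v_N$, with weight $r_N$.

The tree has $N+C$ vertices, and the total weight at $v_j$ is $|\alpha_j|$. Give $v_j$ the sign of $\alpha_j$, and give each leaf the sign opposite to that of its neighbour.

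Apply the Lemma. The tree has one face, so there is one marked point, and it lies on the equator. By uniformization, choose a coordinate $z$ in which this point is $\infty$, the reflection is $z\mapsto\bar z$, and $v_1,\dots,v_N$ are in increasing order. The form $\Omega$ has $N+C$ simple finite poles and no finite zeros. Hence $\Omega=dz/P$ with $P$ a real polynomial of degree $N+C$.

The $v_j$ are consecutive real zeros of $P$, and $1/P'(v_j)=\alpha_j$. Taking $C=\iota(\alpha)$ and using (12) proves Theorem 1(i).

### 3.4 The largest and smallest degrees

*Proof of Theorem 1(ii).* Of two neighbouring intervals $I_j$ and $I_{j+1}$, one contains the other. So any two neighbouring positions can share a level.

A run of $R\ge0$ positions at one end of the sequence can therefore be filled at cost at most $R+1$, counting all jumps on that side of the adjacent position. If $R$ is even, pair the positions, using at most $R/2$ interior jumps and one end jump. If $R$ is odd, put the outermost position at the end level and pair the rest, using at most $(R+1)/2$ interior jumps.

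Suppose the least of the $|\alpha_i|$ occurs at some $1<i<N$. Then the positions $i-1,i,i+1$ can share a level, and the two remaining runs cost at most $(N-3)+2$.

Otherwise, apart from the case $N=2$, $|\alpha_1|=|\alpha_2|$, in which $\iota=0$, we have $|\alpha_1|<|\alpha_2|$ or $|\alpha_N|<|\alpha_{N-1}|$. In the first case take $y_1=y_2=0$. The remaining run costs at most $(N-2)+1$. The second case is symmetric. Thus $\iota\le N-1$.

For $\alpha=(1,-3,1,-3,\dots)$, the intervals $I_{2i+1}=(-2i,1-2i)$ have disjoint closures. This forces $\lceil N/2\rceil-1$ interior jumps. If $N$ is even, $S_N=-N$ lies outside these closures and forces one more jump. In both cases $\iota=N-1$. ∎

*Proof of Theorem 1(iii).* Cost zero means that all levels vanish. This is equivalent to $S_N=0$ and $0\in I_j$ for $1<j<N$, which is the stated condition.

Now let $\deg P=N$. No region of section 3.2 contains a zero, so all the levels (9) vanish. In particular $\theta_1=\pi$ and $\theta_N=0$, so the closures of $D_1,\dots,D_{N-1}$ fill the upper half-plane.

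On $D_j$ put $f_j(z)=\int_\infty^z dz/P$. This maps $\Gamma_j$ and $\Gamma_{j+1}$ monotonically onto the two halves of the real axis. It maps $(t_j,t_{j+1})$ monotonically onto the line $\operatorname{Im}f=-\pi S_j$. Truncate $D_j$ by the small arcs, on which $\operatorname{Re}f_j$ is constant. The argument principle then shows that $f_j$ maps $D_j$ conformally onto the strip between these two lines.

Let $\tilde P$ be another solution of degree $N$, with maps $\tilde f_j$. The maps $\tilde f_j^{-1}\circ f_j$ agree along the common boundary curves. Together they form a conformal automorphism of the upper half-plane that fixes infinity. It has the form $z\mapsto\lambda z+t_0$ with $\lambda>0$, and it carries $dz/P$ to $dz/\tilde P$. ∎

### 3.5 Exactly periodic laws

A polynomial law has finitely many singularities. For endless repetition, let $P$, and hence $q$, be a real trigonometric polynomial of period $2\pi$ and order $m$. Require exactly $N$ zeros per period, with exponents $\alpha_1,\dots,\alpha_N$, where $N$ is even.

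Extend $\alpha_j$ periodically, and define $S_j$ and $I_j$ for all integers $j$. A *periodic staircase* has $y_j\in I_j$ and $y_{j+N}=y_j+S_N$. Let $\mu(\alpha)$ be its least number of jumps per period.

**Theorem 2.** The least order of a periodic law realizing $\alpha$ is

$$m(\alpha)=\frac N2+\mu(\alpha).\tag{13}$$

*Proof.* With $Z=e^{iz}$ we have

$$\frac{dz}{P}=\frac{Z^{m-1}\,dZ}{i\,Q(Z)},\qquad\deg Q=2m,\quad Q(0)\ne0.\tag{14}$$

Construct the curves $\Gamma_j$ as in section 3.2, with $\Gamma_{j+N}=\Gamma_j+2\pi$. This is possible because $P$ is entire and not affine. Since $P$ is bounded on horizontal strips, the continuation argument now gives $\operatorname{Im}z\to+\infty$ along $\Gamma_j$. Thus $0<\theta_j<\pi$, and (9) is a periodic staircase.

In the $Z$-plane the curves cut the unit disc into $N$ regions meeting at $Z=0$, where (14) is holomorphic. Formula (10) holds in each region. Every jump therefore forces a zero of $Q$ inside the disc and another outside it. Hence $2m\ge N+2\mu$.

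Conversely, take a periodic staircase with $\mu$ jumps. Carry out steps 1 and 2 of section 3.3 cyclically, joining $v_N$ to $v_1$. The graph has $N+2\mu$ vertices and two faces, exchanged by the reflection. Each face has a boundary walk of length $N+2\mu$.

Apply the Lemma. Put the marked points at $Z=0,\infty$, with the reflection acting as $Z\mapsto1/\bar Z$ and the $v_j$ in anticlockwise order. Then $\Omega$ has the form (14) with $m=N/2+\mu$. The function $P(t)=e^{-imt}Q(e^{it})$ is real and realizes $\alpha$. ∎

## 4. Physical behaviour of the cosmological parameters

If $\alpha_j<1$, then $P/a\to0$ at $t_j$. Equation (3) gives, for every $k$,

$$\rho\sim\frac{3\alpha_j^2}{(t-t_j)^2},\qquad\omega\to\frac{2}{3\alpha_j}-1.\tag{15}$$

Prescribing the exponent thus prescribes the equation of state at every Big Rip and every decelerating Big Bang. These are curvature singularities. As in [7, 9], successive epochs are linked by sharing one law $q(t)$, and the field equations do not propagate the solution from one to the next.

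**Cubic laws.** By Theorem 1(iii), the cubic laws with four singularities that begin with a Big Bang are exactly those with

$$\alpha=(h_1,\,-h_1-h_2,\,h_2+h_3,\,-h_3),\qquad h_1,h_2,h_3>0.\tag{16}$$

Each triple occurs once, up to the origin and unit of time, and $a\propto\prod_j|t-t_j|^{\alpha_j}$ in each epoch.

The model of [9] has $P=t(n-t)(2n-t)(3n-t)$ and $\alpha=(1,-3,3,-1)/(6n^3)$. It is the single ray $h=(1,2,1)/(6n^3)$ in this three-parameter family. Its middle epoch contracts, and its last singularity is a Big Rip.

**Repeated cycles.** Call an epoch running from a Big Bang to a Big Rip a *cycle*. Consider $K$ cycles with the same Big Bang exponent $\beta>0$ and the same Big Rip exponent $-\gamma<0$. They are separated by contracting epochs, and $\alpha=(\beta,-\gamma,\dots,\beta,-\gamma)$ has length $N=2K$.

**Corollary.** If $\beta\ne\gamma$, the least degree is

$$d=2K-2+2\Big\lceil\frac KL\Big\rceil,\qquad L=\Big\lceil\frac{\min(\beta,\gamma)}{|\beta-\gamma|}\Big\rceil.\tag{17}$$

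If $\beta=\gamma$, it is 1 for $K=1$ and $2K+1$ for $K\ge2$.

*Proof.* Replacing $P(t)$ by $P(-t)$ exchanges $\beta$ and $\gamma$. So first let $\Delta=\gamma-\beta>0$. For $0\le i<K$, the levels allowed at position $2i+1$ form the set

$$B_i=(-i\Delta,\ \beta-i\Delta),$$

with the point 0 added when $i=0$. Moreover $B_i\subset I_{2i+2}$.

A nonzero level $y$ lies in $B_i$ only if $-y/\Delta<i<(\beta-y)/\Delta$. This interval contains at most $L$ integers. The level 0 lies in $B_i$ exactly when $i<L$. Thus the odd positions need at least $\lceil K/L\rceil$ different levels. The final level $S_N=-K\Delta$ lies in no $B_i$, which forces one more jump. Hence $\iota\ge2\lceil K/L\rceil-1$.

Conversely, any $L$ consecutive sets $B_i$ have a common point, because $(L-1)\Delta<\beta$. Use level 0 for the first $L$ cycles, one level for each later group of at most $L$ cycles, and a final end jump. This attains the bound, and (6) gives (17).

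If $\beta=\gamma$, every $I_j$ is $(0,\beta)$ and $S_0=S_N=0$. Then $\iota=0$ for $K=1$. For $K\ge2$ the level $y_2$ is nonzero, so at least two jumps are needed, and two end jumps suffice. ∎

A radiation Big Bang has $\beta=1/2$. A Big Rip with $-5/3\le\omega<-1$ has $\gamma\ge1$. Then $L=1$, and

$$d=4K-2.\tag{18}$$

One such cycle needs a quadratic law, two need degree six, and three need degree ten.

No cubic law has two cycles with the same exponents, whatever those exponents are. A quartic law does so exactly when $1<\max(\beta/\gamma,\gamma/\beta)<2$. An explicit example is

$$q=15t^4-15t^2+1,\qquad P=t(3t^2-2)(t^2-1).\tag{19}$$

It has radiation Big Bangs at $t=-1$ and $t=0$. These are followed by Big Rips at $t=-\sqrt{2/3}$ and $t=\sqrt{2/3}$, both with $q=-7/3$.

**A periodic version of the cubic model.** For the exponents of [9], the constant level $1/(12n^3)$ lies in every $I_j$, so $\mu=0$. By Theorem 2, two harmonics are necessary and sufficient to repeat these four singularities forever. One such law is

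$$P=-\tfrac32n^3\cos t\,\big(4+3\sqrt2\cos t\big).\tag{20}$$

Starting from $t=\pi/2$, its successive zeros have slopes $6n^3,-2n^3,2n^3,-6n^3$, as required.

## 5. Energy conditions

Equation (3) gives

$$\rho+p=\frac2{P^2}\Big(1+q+\frac{kP^2}{a^2}\Big),\qquad\rho+3p=\frac{6q}{P^2}.\tag{21}$$

Every epoch between $t_1$ and $t_N$ has one end with $\alpha_j<0$. At that end

$$P^2(\rho+p)\to\frac2{\alpha_j}<0,\qquad P^2(\rho+3p)\to6\Big(\frac1{\alpha_j}-1\Big)<0.$$

Hence the null, weak, dominant and strong energy conditions all fail in part of every such epoch, for every $k$.

For $k=0$, the null condition holds exactly where $P'\ge0$. The polynomial $P'$ changes sign an odd number of times in each of the $N-1$ epochs. For a law of least degree it has degree $N-1+\iota$. So all but at most $\lfloor\iota/2\rfloor$ of the epochs cross $\omega=-1$ exactly once.

This corrects the statement in [9] that the null, weak and dominant conditions hold in the cubic model. For $k=0$, the crossings of that model are at $t=3n/2$ and $t=(3\pm\sqrt5)n/2$. Also, the terms $4t^2+4t^3$ in the pressure printed there should read $8t^3$, as (3) shows.

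## 6. $Om(z)$ diagnostic parameter

Take $k=0$ and a cycle with exponents $\beta$ and $-\gamma$. In this section $z$ denotes the redshift. Put $x=1+z=a_0/a$ and $E=H/H_0$. The diagnostic of Sahni et al. (2008) [19] is

$$Om(z)=\frac{E^2-1}{x^3-1}.\tag{22}$$

By (4), there are positive constants $A$ and $B$ such that

$$Om\sim A\,x^{2/\beta-3}\quad(z\to\infty),\qquad Om\sim-B\,x^{-2/\gamma}\quad(z\to-1).\tag{23}$$

Theorem 1 therefore also gives the least degree needed to prescribe these asymptotic powers in successive epochs.

Since $dE^2/dx=2(1+q)E^2/x$, we have

$$(1-x^3)^2\,\frac{dOm}{dz}=-\frac{2(1+q)E^2(1-x^3)}{x}+3x^2(1-E^2).\tag{24}$$

Near the Big Rip, $x\to0$ and $1+q\to-1/\gamma$, so the first term is positive and dominates. The slope of $Om$ is thus positive there, which is the phantom signature of [19].

## 7. Conclusion

We have determined which sequences of power-law Big Bang and Big Rip singularities a polynomial deceleration law of degree at most $d$ can produce, for every $d$. A sequence of length $N$ occurs exactly when $d\ge N-1+\iota(\alpha)$. Degree $2N-2$ always suffices and is sometimes necessary. For periodic laws the least order is $N/2+\mu(\alpha)$.

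The cubic model of [9] is one ray in the three-parameter family (16), and no member of that family repeats a cycle. The degree needed for repetition is given by (17), and (20) repeats the four singularities of the cubic model indefinitely.

The classification prescribes the order and exponents of the singularities and leaves their times free. Sequences containing a singularity with $q=-1$, which corresponds to a multiple zero of $P$, are not treated.
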